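\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Hirota bilinear forms of the AKNS($N$) systems for all $N$:\\ order and number of auxiliary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hirota bilinear forms of the AKNS($N$) system, for arbitrary $N$, in the two variables $x$ and $t$ alone. We show that the least number of auxiliary functions in a form of order at most $d$ is $N/d$, up to constant factors, for $2\le d\le\sqrt N$. In particular we construct a form whose order and number of auxiliary functions are both $O(\sqrt N)$, and prove that they cannot both be $o(\sqrt N)$. The construction passes to the local and nonlocal reductions. We also prove that an explicit homogeneous form, of the kind known for $N=3,4$, needs at least $\frac12(N+1)^{1/6}-3$ auxiliary functions, whatever its order.
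\end{abstract}

\section{Introduction}

The nonlocal reductions of Ablowitz and Musslimani \cite{AM} have renewed interest in the higher members of the AKNS hierarchy \cite{AKNS} and in their treatment by the Hirota method \cite{Hirota,Chen,GP}. A recent survey of the method is \cite{Zhang}.

The AKNS($N$) system, $N\ge1$, is
\begin{equation}\label{akns}
a\begin{pmatrix}p_t\\ q_t\end{pmatrix}=\mathcal R^N\begin{pmatrix}p_x\\ q_x\end{pmatrix},\qquad
\mathcal R=\begin{pmatrix}2p\partial^{-1}q-\partial&2p\partial^{-1}p\\ -2q\partial^{-1}q&-2q\partial^{-1}p+\partial\end{pmatrix},
\end{equation}
where $a\ne0$ is a constant and $\partial=\partial/\partial x$. Put $p=g/f$, $q=h/f$ and impose
\begin{equation}\label{toda}
D_x^2\{f\cdot f\}=-2gh .
\end{equation}
For $N=1$ the system becomes $(aD_t+D_x^2)\{g\cdot f\}=(aD_t-D_x^2)\{h\cdot f\}=0$. The case $N=2$ also needs no further functions.

For general $N$ there is Newell's recurrence \cite{Newell}, which expresses $D_{t_{j+1}}$ through $D_xD_{t_j}$. Chen et al.\ \cite{Chen} used it to solve the nonlocal hierarchies. It involves the times of all lower flows as additional independent variables.

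G\"urses and Pekcan \cite{GP} worked with $x$ and $t$ only. For $N=3$ they supplemented (\ref{toda}) by
\begin{equation}\label{N3}
\begin{aligned}
&(aD_t+D_x^4)\{g\cdot f\}=-3hs, &\qquad& fs=D_x^2\{g\cdot g\},\\
&(aD_t-D_x^4)\{h\cdot f\}=3g\tau, && f\tau=D_x^2\{h\cdot h\}.
\end{aligned}
\end{equation}
Their forms for $N=3,4,5,6$ have order $N+1$ and use $2,2,4,6$ auxiliary functions. For $N=5,6$ some of the equations contain products of three or four functions. (For even $N$ their displayed systems differ from (\ref{akns}) by the sign of $a$.)

Su and Gao \cite{SG} bilinearized the sixth order NLS equation. Grammaticos, Ramani and Hietarinta \cite{GRH} met the same difficulty in the KdV hierarchy and introduced multilinear operators. Olivieri, Pogudin and Kramer \cite{OPK} study the related problem of making a general evolution equation quadratic. We know of no earlier result on the least number of auxiliary functions as $N$ grows.

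All functions below are complex valued and analytic on open rectangles of the $(x,t)$-plane. Consider a finite system of equations
\begin{equation}\label{hirota}
\sum_{i,j}L_{ij}(D_x,D_t)\{F_i\cdot F_j\}=0,\qquad F=(f,g,h,s_1,\dots,s_m),
\end{equation}
where the $L_{ij}$ are polynomials with constant coefficients. Its \emph{order} is the largest total degree of the $L_{ij}$. We call it a \emph{bilinear form of AKNS($N$) with $m$ auxiliary functions} if
\begin{itemize}
\item[(i)] for every solution in which $f$ has no zeros, $(p,q)=(g/f,h/f)$ solves (\ref{akns});
\item[(ii)] every solution of (\ref{akns}) is locally obtained in this way.
\end{itemize}
Condition (i) is strict: no lower flows may enter through constants of integration. Let $m(N,d)$ be the least $m$ among the forms of order at most $d$.

\begin{theorem}\label{T1}
For all $N\ge1$ and $d\ge2$,
\[
\frac{2N+2}{d}-3\ \le\ m(N,d)\ \le\ \frac{13(N+2)}{d}+230\,d+6 .
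\]
\end{theorem}

Thus $N/d\le m(N,d)\le 250\,N/d$ whenever $N\ge9$ and $2\le d\le\sqrt N$. Taking $d=\lfloor\sqrt N\rfloor$ gives a form whose order and number of auxiliary functions are both $O(\sqrt N)$. They cannot both be $o(\sqrt N)$.

The lower bound in Theorem \ref{T1} says nothing when the order is about $N$, as in (\ref{N3}). For such forms we have a second result. Call a bilinear form \emph{explicit} if it consists of (\ref{toda}) and
\begin{equation}\label{explicit}
fs_i=\mathcal H_i\quad(1\le i\le m),\qquad aD_t\{g\cdot f\}=\mathcal H_{m+1},\qquad aD_t\{h\cdot f\}=\mathcal H_{m+2}.
\end{equation}
Here $\mathcal H_i$ is a linear combination of terms $D_x^r\{F\cdot G\}$, with $F,G$ among $f,g,h$ and the $s_j$ with $j<i$. Give $f$ weight $0$, and give $g$, $h$, $D_x$ weight $1$. Call the form \emph{homogeneous} if all terms of $\mathcal H_i$ have the same weight, which is then the weight of $s_i$ for $i\le m$ and is $N+2$ for $i>m$. The forms of \cite{GP} for $N\le4$ are explicit and homogeneous.

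\begin{theorem}\label{T2}
An explicit homogeneous bilinear form of AKNS($N$), of any order, has at least $\frac12(N+1)^{1/6}-3$ auxiliary functions.
\end{theorem}

So no fixed number of functions like $s$ and $\tau$ can serve the whole hierarchy.

In Section 2 we construct the forms of Theorem \ref{T1} and give their local and nonlocal reductions. In Section 3 we prove the two lower bounds.

\section{Hirota bilinear forms of AKNS($N$) systems for all $N$}

Throughout, $n=N+1$ and a prime denotes $\partial$. We first write AKNS($N$) as a linear chain of $n+1$ steps together with one quadratic equation. We then perform $d$ steps at a time with a bounded number of functions. The division into baby steps and giant steps is the idea of Paterson and Stockmeyer \cite{PS}. Storing $d$ integrals in one function is a use of cyclic vectors with polynomial coefficients, as in Katz \cite{Katz}.\\

\noindent\textbf{A. The AKNS($N$) system as a linear chain}\\

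We recall the classical description of the hierarchy \cite{Dickey}. Define differential polynomials in $p,q$ by $b_0=c_0=0$, $e_0=-\frac12$ and
\begin{align}
&b_{j+1}=2pe_j-b_j',\qquad c_{j+1}=c_j'-2qe_j\qquad(j\ge0),\label{rec}\\
&\sum_{i=0}^j(e_ie_{j-i}-b_ic_{j-i})=0\qquad(j\ge1).\label{norm}
\end{align}
Equation (\ref{norm}) gives $e_j$ in terms of lower indices.

The series $b=\sum b_jz^{-j}$, $c=\sum c_jz^{-j}$, $e=\sum e_jz^{-j}$ satisfy
\[
b'=2pe-zb,\qquad c'=2qe+zc,\qquad e^2-bc=\tfrac14 .
\]
Differentiating the last identity gives
\begin{equation}\label{eprime}
e_j'=qb_j+pc_j .
\end{equation}
Hence $\mathcal R$ maps $(b_j,c_j)$ to $(b_{j+1},c_{j+1})$ for $j\ge1$, with $\partial^{-1}$ taken without constant term. Since $(b_1,c_1)=(-p,q)$ and $(b_2,c_2)=(p_x,q_x)$, the system (\ref{akns}) is
\begin{equation}\label{flow}
ap_t=b_{n+1},\qquad aq_t=c_{n+1}.
\end{equation}

Multiplying (\ref{rec}) and (\ref{norm}) by $f^2$ transcribes this recursion into an explicit homogeneous form. Its auxiliary functions are the $3N$ functions $fb_j,fc_j,fe_j$ with $2\le j\le n$.

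To use fewer functions we replace the $n$ equations (\ref{norm}) by a single one. For functions $p,q,P,Q$ put
\[
U=\begin{pmatrix}0&0&2p&0\\0&0&2q&0\\ q&p&0&0\\ -Q&P&0&0\end{pmatrix},\qquad
J=\mathrm{diag}(-1,1,0,0),\qquad X_{-1}=(P,Q,0,0)^T .
\]

\begin{lemma}\label{chainlemma}
Let $\xi'=1$. Then $(P,Q)=(b_{n+1},c_{n+1})$ if and only if there are $\mathbb C^4$-valued functions $X_0,\dots,X_n$ such that
\begin{align}
&X_i'=UX_i+JX_{i-1}\qquad(0\le i\le n),\label{chain}\\
&X_n=(0,0,-\tfrac12,0)^T,\label{top}\\
&Z_3^2-Z_1Z_2-Z_4=\tfrac14\xi^{2n},\qquad\text{where } Z=\sum_{i=0}^n\xi^iX_i .\label{one}
\end{align}
\end{lemma}

\begin{proof}
Suppose such $X_i$ exist, and write $\sum X_iz^i=(B,C,E,H)^T$. Since $JX_n=0$, the chain (\ref{chain}) says
\begin{equation}\label{poly}
\begin{aligned}
&B'=2pE-zB-P,&\qquad& C'=2qE+zC+Q,\\
&E'=qB+pC,&& H'=PC-QB .
\end{aligned}
\end{equation}
The first three equations give $(E^2-BC)'=PC-QB$. So the polynomial
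\[
E^2-BC-H-\tfrac14z^{2n}
\]
in $z$ has coefficients independent of $x$. For fixed $t$ it vanishes at $z=\xi(x,t)$ for every $x$, by (\ref{one}). Therefore it is zero.

By (\ref{top}), $\deg_zH<n$. Hence the first three components of $X_{n-j}$, $0\le j\le n$, satisfy (\ref{norm}) for $1\le j\le n$. By (\ref{chain}) they also satisfy (\ref{rec}), with $P,Q$ in place of $b_{n+1},c_{n+1}$. By induction they equal $b_j,c_j,e_j$, and $(P,Q)=(b_{n+1},c_{n+1})$.

Conversely, let $B,C,E$ be the polynomial parts of $z^nb,z^nc,z^ne$, and put $H=E^2-BC-\frac14z^{2n}$. Then $\deg_zH<n$ by (\ref{norm}), and (\ref{poly}) follows from (\ref{rec}) and (\ref{eprime}). The coefficients of $(B,C,E,H)^T$ are the required $X_i$.
\end{proof}

\noindent\textbf{B. Many integrals in one function}\\

Fix $d\ge2$. Call an equation \emph{admissible} if it is a Hirota bilinear equation in $D_x$, of order at most $d$, in some unknown functions and the constant function $1$. Products of two unknowns are allowed. So are the derivatives $\partial^rv=D_x^r\{v\cdot1\}$ with $r\le d$. Matrix equations are read entry by entry.

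Put $\phi_i=\xi^i/i!$, with $\phi_i=0$ for $i<0$, so that $\phi_i'=\phi_{i-1}$. We use two elementary facts about linear differential operators with matrix coefficients.

First, every operator $\mathcal L$ of order less than $d$ can be written uniquely as
\[
\mathcal Lv=\sum_{r<d}D_x^r\{\ell_r\cdot v\}.
\]
Existence follows from the identity
\begin{equation}\label{convert}
M\,\partial^jv=\sum_{r=0}^j(-1)^r\binom jr D_x^r\{M^{(j-r)}\cdot v\},
\end{equation}
and uniqueness from comparing highest derivatives. We call the $\ell_r$ the \emph{Hirota coefficients} of $\mathcal L$. If they are among the unknowns, then $\mathcal Lv$ may appear in an admissible equation.

Second, an operator of order less than $j$ is determined by its values on $\phi_0I,\dots,\phi_{j-1}I$, and these values can be prescribed arbitrarily. This holds because the matrix $(\phi_{i-r})$ is unitriangular.

\begin{lemma}\label{pack}
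Let $\phi_1,\dots,\phi_{2d-1}$ be among the unknowns. For $0\le i<d$ let $\alpha_i$ and $\beta_i$ be $8\times4$ and $4\times4$ matrices whose entries are constant linear combinations of unknowns. Then there are admissible equations which determine $176\,d$ further unknowns uniquely. These include the Hirota coefficients of operators $\mathcal A,\mathcal B,\mathcal C$ of order less than $d$ with the following property. For functions $v,w$ with values in $\mathbb C^4,\mathbb C^8$, the following are equivalent:
\begin{itemize}
\item[(a)] there are $\omega_0,\dots,\omega_{d-1}$ with $\omega_i'=\beta_iv$ and $w=\sum_i\alpha_i\omega_i$;
\item[(b)] there is a $\mathbb C^4$-valued function $y$ with $\partial^dy=\mathcal Cv$ and $w=\mathcal Ay-\mathcal Bv$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\mathcal A=\sum_{r<d}A_r\partial^r$ and matrices $\kappa_j$ by
\begin{equation}\label{Akappa}
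\mathcal A(\phi_iI)=\alpha_i,\qquad \kappa_j=\sum_{i=j}^{d-1}\phi_{i-j}\beta_i\qquad(0\le i,j<d).
\end{equation}
Put
\[
\mathcal C=\sum_{j<d}\partial^{d-1-j}\circ\kappa_j,\qquad
\mathcal B=\sum_{0\le j<r<d}A_r\,\partial^{r-1-j}\circ\kappa_j .
\]

Make the invertible change of variables $\eta_r=\sum_{i\ge r}\phi_{i-r}\omega_i$ for $0\le r<d$, and set $\eta_d=0$. Since $\alpha_i=\sum_rA_r\phi_{i-r}$, the equations in (a) become
\[
\eta_r'=\eta_{r+1}+\kappa_rv\quad(0\le r<d),\qquad w=\sum_{r<d}A_r\eta_r .
\]
With $y=\eta_0$, the first $d$ of these say that
\[
\eta_r=\partial^ry-\sum_{j<r}\partial^{r-1-j}(\kappa_jv)\qquad(1\le r\le d).
\]
The case $r=d$ is $\partial^dy=\mathcal Cv$. The other cases turn the formula for $w$ into $w=\mathcal Ay-\mathcal Bv$. This proves the equivalence.

It remains to determine the three operators by admissible equations. Equations (\ref{Akappa}) are admissible, with the Hirota coefficients of $\mathcal A$ and the $\kappa_j$ as unknowns.

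Consider the pseudodifferential operator $\mathcal S=\sum_{j<d}\partial^{-1-j}\circ\kappa_j$, and let $\mathcal T$ be the differential part of $\mathcal S\partial^d$. It has order less than $d$. In both $\mathcal C$ and $\mathcal T$, the coefficient of $\partial^i$ is a constant linear combination of the derivatives $\kappa_j^{(d-1-j-i)}$. By (\ref{convert}), the Hirota coefficients of $\mathcal C$ and $\mathcal T$ are therefore given by linear admissible equations.

The operator $\mathcal B$ is the differential part of $\mathcal{AS}$. So $\mathcal{AS}\partial^d$ differs from each of $\mathcal{AT}$ and $\mathcal B\partial^d$ by an operator of order less than $d$. Hence $\mathcal B$ and a remainder $\mathcal E$ are the unique operators of order less than $d$ with
\[
\mathcal{AT}=\mathcal B\partial^d+\mathcal E .
\]
Both sides have order less than $2d$. The identity is therefore equivalent to the admissible equations
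\[
\theta_i=\mathcal T(\phi_iI),\qquad \mathcal A\theta_i=\mathcal B(\phi_{i-d}I)+\mathcal E(\phi_iI)\qquad(0\le i<2d).
\]

Each of $\mathcal A,\mathcal B,\mathcal E$ and the family $(\theta_i)$ has $32d$ entries. Each of $\mathcal C,\mathcal T$ and the family $(\kappa_j)$ has $16d$ entries. The total is $176d$.
\end{proof}

\noindent\textbf{C. The bilinear form}\\

We now prove the upper bound in Theorem \ref{T1}. Write $n+1=n_0+ld$ with $0\le n_0<d$, and put $i_j=n_0-1+jd$. Thus $i_l=n$. Besides $p,q,P,Q$ we introduce four groups of unknowns, with admissible equations.\\

\noindent\textbf{(1)} \emph{Powers of $\xi=\phi_1$.} We take
\[
\phi_1'=1,\qquad i\phi_i=\phi_1\phi_{i-1}\quad(2\le i<2d).
\]
Below, $\xi^i$ with $i\le d$ stands for $i!\,\phi_i$.\\

\noindent\textbf{(2)} \emph{Baby steps.} For $0\le i<d$ we take $4\times4$ matrices with $\Phi_{-1}=0$ and
\[
\Phi_i'=U\Phi_i+J\Phi_{i-1},\qquad \sum_{j=0}^i\Phi_j\Psi_{i-j}=\delta_{i0}I,\qquad \Lambda_i=\sum_{j=0}^{d-1-i}\xi^{i+j}\Phi_j .
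\]
We add the unknowns and equations of Lemma \ref{pack} for
\[
\alpha_i=\begin{pmatrix}\Phi_{d-1-i}\\ \Lambda_i\end{pmatrix},\qquad\beta_i=\Psi_iJ .
\]

\noindent\textbf{(3)} \emph{Giant steps.} We take $X_0,\dots,X_{n_0-1}$ with their equations (\ref{chain}). For $1\le j\le l$ we take $y_j,X_{i_j},Y_j$ with
\begin{equation}\label{giant}
\partial^dy_j=\mathcal CX_{i_{j-1}},\qquad
\begin{pmatrix}X_{i_j}\\ Y_j\end{pmatrix}=\mathcal Ay_j-\mathcal BX_{i_{j-1}} .
\end{equation}

\noindent\textbf{(4)} \emph{Normalization.} With $\pi_0=\xi^{n_0}$, we take $\pi_1,\dots,\pi_l,\rho,Z$ and impose (\ref{top}) together with
\begin{align*}
&\pi_j=\xi^d\pi_{j-1},\qquad \xi\rho=\pi_l,\\
&Z=\sum_{i<n_0}\xi^iX_i+\sum_{j=1}^l\pi_{j-1}Y_j,\qquad Z_3^2-Z_1Z_2-Z_4=\tfrac14\rho^2 .
\end{align*}

We claim that, for given $p,q,P,Q$, this system has a solution if and only if $(P,Q)=(b_{n+1},c_{n+1})$.

Groups (1) and (2) can always be solved. Take $\xi=x$ and solve the linear ordinary differential equations for the $\Phi_i$, with $\Phi_0=I$ at one value of $x$. For any solution of these groups, $\Phi=\sum\Phi_iz^i$ and $\Psi=\sum\Psi_iz^i$ are mutually inverse modulo $z^d$, and $\Phi'\equiv(U+zJ)\Phi$.

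Fix $j$ and put $v=X_{i_{j-1}}$. Collect the next $d$ members of a chain in
\[
Y(z)=\sum_{i<d}X_{i_{j-1}+1+i}\,z^i .
\]
Their equations (\ref{chain}) say that $Y'\equiv(U+zJ)Y+Jv$ modulo $z^d$. Write $Y\equiv\Phi\sum_i\omega_iz^i$. Then these equations are equivalent to $\omega_i'=\Psi_iJv$ for $0\le i<d$. Moreover
\[
X_{i_j}=\sum_i\Phi_{d-1-i}\,\omega_i,\qquad Y(\xi)=\sum_i\Lambda_i\omega_i .
\]
By Lemma \ref{pack}, equations (\ref{giant}) hold for some $y_j$ exactly when $X_{i_{j-1}}$ and $X_{i_j}$ can be joined by $d$ steps of the chain with $Y(\xi)=Y_j$.

In group (4) we then have $Z=\sum_{i\le n}\xi^iX_i$. Also $\pi_l=\xi^{n+1}$, so $\rho=\xi^n$ by continuity. The claim now follows from Lemma \ref{chainlemma}.

Finally we put the system in the form (\ref{hirota}). Introduce two more functions $\sigma,\hat\sigma$. In every admissible equation replace $1$ by $\sigma$, and replace each unknown $v$, including $p,q,P,Q$, by a new unknown $\tilde v$. Add (\ref{toda}) and
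\begin{equation}\label{link}
\begin{aligned}
&D_x^2\{\sigma\cdot\sigma\}=0,\qquad \sigma\hat\sigma=f^2,\qquad f\tilde p=\sigma g,\qquad f\tilde q=\sigma h,\\
&aD_t\{g\cdot f\}=\hat\sigma\tilde P,\qquad aD_t\{h\cdot f\}=\hat\sigma\tilde Q .
\end{aligned}
\end{equation}
This is a Hirota system of order at most $d$.

If $f$ has no zeros, then neither has $\sigma$, and $(\log\sigma)''=0$. Hence
\[
D_x^r\{\sigma v\cdot\sigma w\}=\sigma^2D_x^r\{v\cdot w\},
\]
so the functions $v=\tilde v/\sigma$ satisfy the admissible equations. By (\ref{link}) we have $p=g/f$, $q=h/f$, $P=ap_t$ and $Q=aq_t$. The claim gives (\ref{flow}), which is condition (i).

Conversely, let $(p,q)$ solve (\ref{flow}) on a rectangle. Take $f$ with $(\log f)''=-pq$, and put $g=fp$, $h=fq$, $\sigma=1$, $\hat\sigma=f^2$. The claim supplies the other unknowns on the whole rectangle. This is condition (ii).

The four groups contain $2d-1$, $\;48d+176d$, $\;4n_0+12l$ and $l+5$ scalar unknowns. There are six more, namely $\sigma,\hat\sigma,\tilde p,\tilde q,\tilde P,\tilde Q$. Since $n_0\le d-1$ and $l\le(N+2)/d$, the total is at most $13(N+2)/d+230d+6$. This proves the upper bound. \qed\\

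\noindent\textbf{D. Local and nonlocal reductions}\\

Let $\varepsilon_1^2=\varepsilon_2^2=1$. Let $v^*$ denote either $v(\varepsilon_1x,\varepsilon_2t)$ or $\bar v(\varepsilon_1x,\varepsilon_2t)$, and let $a^*$ be $a$ or $\bar a$ accordingly. The reductions treated in \cite{Chen,GP} are $q=kp^*$ with real $k\neq0$. They are local when $\varepsilon_1=\varepsilon_2=1$ and nonlocal otherwise.

Induction on (\ref{rec}) and (\ref{norm}) gives
\[
c_j(p,q)=(-1)^jb_j(q,p),\qquad b_j(\lambda p,q/\lambda)=\lambda b_j(p,q).
\]
It also shows that $b_j$ has real coefficients, and that the number of derivatives in each of its monomials is congruent to $j-1$ modulo $2$. Applying $*$ to the first equation of (\ref{flow}) therefore gives the second one, provided that
\[
a=(-1)^N\varepsilon_1^{N+1}\varepsilon_2\,a^* .
\]
For $N\le6$ these are the consistency conditions listed in \cite{GP}.

Under this condition, impose $f=f^*$ and $h=kg^*$ in the form of part C, leaving the auxiliary functions unconstrained. This is the Type 1 approach of \cite{GP}. Every solution with $f$ free of zeros gives a solution $p=g/f$ of the reduced equation.

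Conversely, let $p$ solve the reduced equation on a rectangle centred at the origin. Since $(pq)^*=pq$, the function
\[
f=\exp\Big(-\int_0^x\!\int_0^{x'}pq\,dx''dx'\Big)
\]
satisfies $f=f^*$, and then $h=fq=kg^*$. Part C supplies the auxiliary functions. So all these reduced equations have bilinear forms obeying the upper bound of Theorem \ref{T1}.

\section{Lower bounds on the number of auxiliary functions}

We begin with a remark used in both proofs. On solutions of (\ref{flow}), the derivative $\partial_x^i\partial_t^jp$ is a nonzero constant times $\partial_x^{i+nj}p$, plus a polynomial in lower $x$-derivatives of $p$ and $q$. The same holds for $q$. Hence the family
\[
\mathcal U=\{\partial_x^i\partial_t^jp,\ \partial_x^i\partial_t^jq:\ 0\le i<n,\ j\ge0\}
\]
is related to the $x$-derivatives of $p,q$ by an invertible triangular polynomial substitution.

The system (\ref{flow}) can be solved for $\partial_x^np$ and $\partial_x^nq$. By the Cauchy--Kovalevskaya theorem, with data on $x=0$, any finitely many members of $\mathcal U$ can be given arbitrary values at the origin. Consequently:
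\begin{itemize}
\item[($\dagger$)] no nonzero polynomial in $p$, $q$ and their $x$-derivatives vanishes on all solutions of AKNS($N$).
\end{itemize}

\noindent\textbf{A. Forms of order at most $d$}\\

We use the following results on a finite set $\Sigma$ of differential polynomials, over a field of characteristic zero with two commuting derivations.
\begin{itemize}
\item The radical differential ideal generated by $\Sigma$ is the intersection of finitely many minimal prime differential ideals, its \emph{components} \cite{Ritt}.
\item Over $\mathbb C$, this ideal contains every differential polynomial that vanishes on all analytic solutions of $\Sigma$. This is Ritt's theorem of zeros \cite{Ritt,PPR}.
\item Let $\omega(s)$ be the transcendence degree of the derivatives of order at most $s$ of a generic zero of a component. For large $s$ it is a polynomial in $s$. Its degree is at most $1$ if the generic zero is differentially algebraic. If its degree is $1$, and $\Sigma$ has order at most $d$ in $\mu$ unknowns, then its leading coefficient is at most $\mu d$. This is Kolchin's bound \cite[Ch.~IV, \S17]{Kolchin}; see also \cite[Fact 1.3]{LS}.
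\end{itemize}

Let $\Sigma$ be a bilinear form of AKNS($N$) of order at most $d$, with $m$ auxiliary functions. Consider the components $\mathfrak p$ with $f\notin\mathfrak p$, and let $K_{\mathfrak p}$ be the corresponding fields of fractions. By (i) and the theorem of zeros, the elements $p=g/f$ and $q=h/f$ of each $K_{\mathfrak p}$ satisfy (\ref{flow}).

In at least one of these fields the $x$-derivatives of $p,q$ are algebraically independent. Suppose not, and choose a nonzero relation in each field. Every analytic solution of $\Sigma$ on a rectangle annihilates some component, because analytic functions form an integral domain. By (ii), the product of the chosen relations would vanish on all solutions of AKNS($N$). This contradicts ($\dagger$).

Fix such a component $\mathfrak p$. The family $\mathcal U$ is then algebraically independent in $K_{\mathfrak p}$.

Choose a differential transcendence basis of $K_{\mathfrak p}$ among $f,g,h,s_1,\dots,s_m$, and let $K_0$ be the differential field it generates. Passing to $K_0$ as the field of coefficients is a localization. So $\mathfrak p$ gives a component of $\Sigma$ over $K_0$, in at most $m+3$ unknowns, whose generic zero is differentially algebraic.

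The elements $p,q$ are differentially algebraic over $\mathbb C$. Indeed, their derivatives of order at most $s$ generate a field of transcendence degree at most $2(ns+1)$. Hence the chosen basis stays differentially independent over the differential field generated by $p,q$. It follows that $\mathcal U$ stays algebraically independent over $K_0$.

At least $2n(s-n+2)$ members of $\mathcal U$ have order at most $s$, and they are rational in the derivatives of $f,g,h$ of order at most $s$. So, over $K_0$,
\[
\omega(s)\ge 2n(s-n+2).
\]
Kolchin's bound gives $2n\le(m+3)d$. This completes the proof of Theorem \ref{T1}. \qed

The argument did not use bilinearity. Trilinear or other polynomial forms of order at most $d$ obey the same lower bound.\\

\noindent\textbf{B. Explicit homogeneous forms of any order}\\

We prove Theorem \ref{T2} by examining the third order of Hirota's expansion. The last step is the Wronskian argument of Voloch \cite{Voloch} and of Brownawell and Masser \cite{BM}.

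The quotient $D_x^r\{fv\cdot fw\}/f^2$ is a differential polynomial in $v$, $w$ and $(\log f)''=-pq$. So in (\ref{explicit}) each $s_i/f$ is a homogeneous differential polynomial in $p,q$. By (ii) and ($\dagger$), $\mathcal H_{m+1}/f^2=b_{n+1}$ identically. We put $s_{m+1}=fb_{n+1}$, so that $fs_{m+1}=\mathcal H_{m+1}$.

An auxiliary function of weight $0$ is a constant multiple of $f$ and can be removed. Let $W$ consist of the number $2$ and the weights of $g,h,s_1,\dots,s_{m+1}$. Put $M=|W|$, so that $2\le M\le m+3$.\\

\noindent\textbf{(1)} \emph{Expansion.} Take commuting parameters with $\epsilon_j^2=0$, and put
\[
p=\epsilon_1e^{k_1x}+\epsilon_2e^{k_2x},\qquad q=\epsilon_3e^{k_3x},\qquad
f=1-\sum_{j=1,2}\frac{\epsilon_j\epsilon_3\,e^{(k_j+k_3)x}}{(k_j+k_3)^2}.
\]
Then (\ref{toda}) holds. For $I\subset\{1,2,3\}$ let $k_I=\sum_{j\in I}k_j$, and let $F[I]$ be the coefficient of $\prod_{j\in I}\epsilon_je^{k_jx}$ in $F$. We have
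\[
D_x^r\{F\cdot G\}[I]=\sum_{I=I_1\sqcup I_2}(k_{I_1}-k_{I_2})^r\,F[I_1]\,G[I_2].
\]

Let $F$ be one of $g,h,s_1,\dots,s_{m+1}$, and let $w$ be its weight. Then $F[\emptyset]=0$, and $F[j]$ is a constant multiple of $k_j^{w-1}$. We claim that $F[ij]$ is a linear combination of polynomials
\begin{equation}\label{two}
k_i^{w'-1}\,k_j^{w''-1}\,(k_i-k_j)^{w'''-w'-w''}\,(k_i+k_j)^{w-w'''},\qquad w',w'',w'''\in W,
\end{equation}
and that $F[123]$ is a linear combination of terms
\begin{equation}\label{three}
k_{123}^{\,w-w_0}\,(k_I-k_j)^{w_0-w_1-w_2}\,G[I]\;k_j^{w_2-1},\qquad I\sqcup\{j\}=\{1,2,3\}.
\end{equation}
Here $G$ is one of $f,g,h,s_1,\dots,s_m$, its weight is $w_1$, and $w_0,w_2\in W$. All displayed exponents are nonnegative.

The claim is clear for $g=fp$ and $h=fq$. For $s_i$ it follows by induction from $fs_i=\mathcal H_i$, because the contributions are of the following kinds.
\begin{itemize}
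\item A term $D_x^r\{F\cdot f\}$ with $F\ne f$, in which $F$ takes all the indices, multiplies an earlier coefficient by $k_I^r$.
\item A term in which both factors take indices gives (\ref{two}) with $w'''=w$, or (\ref{three}) with $w_0=w$.
\item A term $D_x^r\{f\cdot f\}$ vanishes for odd $r$. For even $r$ it gives (\ref{two}) with $(w',w'',w''')=(1,1,2)$.
\item On the left side, $(fs_i)[123]$ contains the products $f[I]\,s_i[j]$. These are of the form (\ref{three}) with $w_0=w_2=w$.
\end{itemize}
Note that $f[12]=0$. Also, $f[j3]=-(k_j+k_3)^{-2}$ has the shape (\ref{two}) with $w=0$ and $(w',w'',w''')=(1,1,2)$; only its last exponent is negative.

The coefficient $T=b_{n+1}[123]$ differs from $s_{m+1}[123]$ by the products $f[I]\,s_{m+1}[j]$. So $T$ is a linear combination of terms (\ref{three}) with $w=n+1$.

On the other hand, (\ref{rec}) and (\ref{eprime}) give
\[
e_j[i3]=\frac{k_3^{j-1}-(-k_i)^{j-1}}{k_i+k_3}\quad(i=1,2),\qquad
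T=2\sum_{j=1}^n(-k_{123})^{n-j}\big(e_j[13]+e_j[23]\big).
\]
Summing the geometric series,
\begin{equation}\label{T}
T=2\,\frac{k_3^n+(-k_{123})^n-(-k_1)^n-(-k_2)^n}{(k_1+k_3)(k_2+k_3)} .
\end{equation}

\noindent\textbf{(2)} \emph{Counting monomials.} Put $k_1=-1$, $k_2=-\eta$, $k_3=y+\eta$, and take the coefficient of $\eta^1$. Call $y^\beta(1+y)^\gamma(1-y)^\delta$ with integer exponents a \emph{monomial}, and call it \emph{regular} if $\beta\ge0$. There are three cases in (\ref{three}).

For $I=\{2,3\}$ the term is a constant times
\[
(1-y)^{n+1-w_0}(1+y)^{w_0-w_1-w_2}\,G[23].
\]
If $G=f$, then $G[23]=-y^{-2}$ and the term does not depend on $\eta$. Otherwise $G[23]$ is a homogeneous polynomial in $y,\eta$ of degree $w_1-2$. So at most $M^3$ monomials occur, and all are regular.

For $I=\{1,2\}$ we may assume $G\neq f$. The term is a polynomial in $\eta$ times
\[
(1-y)^{n+1-w_0}(1+y+2\eta)^{w_0-w_1-w_2}(y+\eta)^{w_2-1}.
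\]
Each triple $(w_0,w_1,w_2)$ gives at most three monomials, all regular. This makes at most $3M^3$.

For $I=\{1,3\}$ we insert (\ref{two}) and obtain constant multiples of
\begin{align*}
&\eta^{w_2-1}(y+\eta)^{w''-1}(1+y+\eta)^{w'''-w'-w''}\\
&\qquad\times(1-y)^{n+1-w_0}(1-y-2\eta)^{w_0-w_1-w_2}(1-y-\eta)^{w_1-w'''}.
\end{align*}
Only $w_2=1,2$ contribute. The exponents in the second line add up to $n+1-w_2-w'''$. So the monomials that occur are obtained from
\[
y^{w''-1}(1+y)^{w'''-w'-w''}(1-y)^{n-w'''}
\]
by lowering one of the three exponents by $1$. The exponent of $y$ is lowered only when it is positive. This gives at most $3M^3$ regular monomials.

Hence the coefficient of $\eta$ in $T$ is a combination of at most $7M^3$ regular monomials. By (\ref{T}), and since $n\ge2$, this coefficient is
\[
-2\left[\frac{ny^{n-2}}{1-y}+\frac{y^{n-1}}{(1-y)^2}+\nu_1-\nu_2\right],\qquad
\nu_1=\frac{(1-y)^{n-2}}{y},\quad \nu_2=\frac1{y(1-y)^2}.
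\]
So $\nu_1-\nu_2$ lies in the span of linearly independent regular monomials $\mu_1,\dots,\mu_R$ with $R\le7M^3+2$.\\

\noindent\textbf{(3)} \emph{The Wronskian.} The function $\nu_2$ has a pole at $y=0$, so it is not in the span of the $\mu_i$. Therefore
\[
\mathrm{Wr}(\nu_1,\mu_1,\dots,\mu_R)=\mathrm{Wr}(\nu_2,\mu_1,\dots,\mu_R)\ne0 .
\]
For any monomial $\mu$, induction on $j$ shows that $(y-y^3)^j\mu^{(j)}/\mu$ is a polynomial of degree at most $2j$. Thus, for $i=1,2$,
\[
\mathrm{Wr}(\nu_i,\mu_1,\dots,\mu_R)=\frac{\nu_i\,\mu_1\cdots\mu_R\,V_i(y)}{(y-y^3)^{R(R+1)/2}},
\]
where $V_i$ is a nonzero polynomial of degree at most $R(R+1)$. Since $\nu_1/\nu_2=(1-y)^n$, we get $V_2=(1-y)^nV_1$. Hence
\[
N+1=n\le R(R+1)\le(7M^3+3)^2\le64M^6\le64(m+3)^6 .
\]
This proves Theorem \ref{T2}. \qed

\section{Conclusion}

We have determined, up to constant factors, how many auxiliary functions a Hirota bilinear form of AKNS($N$) needs when its order is at most $d\le\sqrt N$. The answer is $N/d$. In particular, $O(\sqrt N)$ functions and order $O(\sqrt N)$ suffice, both for the system and for its local and nonlocal reductions. Explicit homogeneous forms need a number of functions growing like a power of $N$, however high their order.

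We have not optimized the constants. The forms of Section 2 use fewer than the $3N$ functions of the classical recursion only for large $N$, and for small $N$ the forms of \cite{GP} remain the practical ones.

Two questions are left open. The forms of Section 2 are not explicit, so Theorem \ref{T2} does not apply to them, and we do not know whether general forms of unrestricted order can use $o(\sqrt N)$ functions. For explicit homogeneous forms the least number lies between $\frac12(N+1)^{1/6}-3$ and $3N$, and its exact growth is unknown.

\end{document}
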